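# The first Drinfeld covering from one Lubin–Tate point: a short proof of Wang's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang proved by local methods that the cohomology of the first Drinfeld covering realizes the local Langlands and Jacquet–Langlands correspondences for depth-zero supercuspidal representations of $\mathrm{GL}_d$. We give a much shorter local proof. The only fibre of the covering that we compute is the fibre over one CM point, which is the Lubin–Tate equation $T^{q^d-1}=-\varpi$. Symmetry determines the rest, including the action of Frobenius.

## 1. Introduction

### 1.1. The theorem

Let $K/\mathbb Q_p$ be a finite extension, with ring of integers $\mathcal O$, uniformizer $\varpi$, valuation $v$ and residue field $\mathbb F_q$. Let $C$ be a completed algebraic closure of $K$, with residue field $k$. Let $\breve K\subset C$ be the completed maximal unramified extension, with ring of integers $\breve{\mathcal O}$.

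Fix $d\ge2$ and let $E\subset\breve K$ be the unramified extension of degree $d$. Put
$$N=q^d-1,\qquad \mu=\mu_N(E)=\mathbb F_{q^d}^\times,\qquad G=\mathrm{GL}_d(K).$$
Let $D$ be the central division algebra of invariant $1/d$. Then $\mathcal O_D=\mathcal O_E[\Pi]$, where $\Pi^d=\varpi$ and $\Pi\zeta=\zeta^q\Pi$ for $\zeta\in\mu$. We identify $\mu$ with $\mathcal O_D^\times/(1+\Pi\mathcal O_D)$.

Let $v:W_K\to\mathbb Z$ be the unramified homomorphism sending a geometric Frobenius to $1$, so that $W_E=v^{-1}(d\mathbb Z)$. Define
$$\omega:W_E\to\mu,\qquad \omega(w)=w\big(\sqrt[N]{-\varpi}\big)\big/\sqrt[N]{-\varpi}.$$

Fix a prime $\ell\ne p$. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$ unless indicated otherwise. For a character $\theta:\mu\to\overline{\mathbb Q}_\ell^\times$, the symbol $[\theta]$ denotes the $\theta$-isotypic part. We call $\theta$ *regular* if $\theta,\theta^q,\dots,\theta^{q^{d-1}}$ are distinct.

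For regular $\theta$, let $\bar\pi_\theta$ be the associated cuspidal representation of $\mathrm{GL}_d(\mathbb F_q)$, and put
$$\rho(\theta)=\operatorname{Ind}_{\mathcal O_D^\times\varpi^{\mathbb Z}}^{D^\times}\theta,\qquad 
\pi(\theta)=\operatorname{c-Ind}_{\mathrm{GL}_d(\mathcal O)\varpi^{\mathbb Z}}^{G}\bar\pi_\theta,\qquad 
\sigma(\theta)=\operatorname{Ind}_{W_E}^{W_K}\chi_\theta .$$
Here $\varpi$ acts trivially, and
$$\chi_\theta(w)=\theta(\omega(w))\,\kappa^{v(w)/d},\qquad \kappa=(-1)^{d-1}q^{d(d-1)/2}.$$

Let $\mathcal M_1$ be the first Drinfeld covering, recalled in §2.

**Theorem** (Wang [W1, Théorème A]). *For every regular $\theta$, there is an isomorphism of representations of $G\times W_K$*
$$\operatorname{Hom}_{D^\times}\big(\rho(\theta),H^i_c(\mathcal M_{1,C}/\varpi^{\mathbb Z})\big)\cong
\begin{cases}\pi(\theta)\otimes\sigma(\theta)& i=d-1,\\ 0& i\neq d-1.\end{cases}$$

This is the explicit form in which Wang proves the theorem. The known description of the correspondences in depth zero [BH] translates it as follows.

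- The $\rho(\theta)$ with $\theta$ regular are exactly the irreducible depth-zero representations $\rho$ of $D^\times/\varpi^{\mathbb Z}$ with $\mathrm{JL}(\rho)$ supercuspidal.
- One has $\mathrm{JL}(\rho(\theta))=\pi(\theta)$.
- The parameter $\mathrm{rec}(\pi(\theta))$ is induced from the tame character of $E^\times$ that equals $\theta$ on $\mu$ and $(-1)^{d-1}$ on $\varpi$. Here uniformizers correspond to geometric Frobenius elements.

By the Lubin–Tate reciprocity law, $\theta\circ\omega$ corresponds to the tame character that equals $\theta$ on $\mu$ and $1$ on $\varpi$. Hence $\sigma(\theta)=L(\pi(\theta))$ in the Hecke normalization $L=\mathrm{rec}\otimes|\cdot|^{(1-d)/2}$. The answer in degree $d-1$ is therefore $\mathrm{JL}(\rho)\otimes L(\mathrm{JL}(\rho))$. This dictionary plays no other role below.

### 1.2. Previous work

The supercuspidal cohomology of the whole tower was determined by global methods by Harris [Ha] and Harris–Taylor [HT]. Wang's local proof builds on work of Teitelbaum [Te] for $d=2$, of Genestier, and of Yoshida [Yo] on the Lubin–Tate side. It is the simplest proof of the full statement known to me.

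Junger later found a global equation for the covering [J1] and proved a de Rham analogue, in which there is no Weil action [J2]. Both papers use Wang's description of the covering over a vertex. Mieda [Mi] and Takaya [Ta] study depth-zero affinoids in the Lubin–Tate tower and in general local Shimura varieties, respectively.

### 1.3. What is new

The theorem is Wang's, and the proof is new. The table compares the two arguments.

| Task | Used in [W1] | Used here |
|---|---|---|
| Reduce to the vertices of the building | Algebraization of cocompact quotients, Zheng's lemma, the main theorem of the companion paper [W2], a spectral sequence on the building | A $\mathbb G_m$-action on a monomial equation (Proposition 1) |
| Identify the covering over a vertex | The Lie algebra of the universal module, Raynaud's classification, Picard group and residue computations | One fibre (Lemma 4) and $H^1(\mathbb A^{d-1}_k,\mu_N)=0$ (Lemma 2) |
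| Determine Frobenius | Chen's theorem on connected components, the Faltings–Fargues isomorphism, the Digne–Michel eigenvalue formula | The same fibre and a count of bases of $\mathbb F_{q^d}$ (Lemma 3) |
| Assemble the representation | Mackey theory and Meyer–Solleveld idempotents | Transitivity of $G\times W_K$ on the components |

Apart from standard étale cohomology and the Lubin–Tate formal group, we use three results. They are Drinfeld's representability theorem, the comparison of formal and algebraic nearby cycles, and the Deligne–Lusztig construction of $\bar\pi_\theta$. All three are also used in [W1], and they are stated in §2. We neither need nor reprove Wang's auxiliary results for non-regular characters.

Several of the ideas have precedents. Nearby cycles of Kummer coverings go back to SGA 7, Exposé I, and our use of a connected group is the homotopy argument of [DL, §6]. The quotient map in Lemma 2 is given by Dickson's invariants [Di]. Junger [J1] uses $\mathrm{GL}_d(\mathcal O)$-invariance to constrain the covering. For $d=2$, Ardakov and Wadsley [AW] classify equivariant line bundles with connection using the stabilizer of an unramified quadratic point. Finding Frobenius eigenvalues by counting twisted fixed points is a standard method of Deligne–Lusztig theory.

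## 2. Setting and classical inputs

All groups act on spaces on the left, and on cohomology by transport of structure.

### 2.1. The covering

A formal $\mathcal O_D$-module over an $\mathcal O$-algebra $R$ is *special* if its Lie algebra is an invertible $\mathcal O_E\otimes_{\mathcal O}R$-module. We consider only modules of $\mathcal O$-height $d^2$. Over $k$ they form a single isogeny class.

Fix one such module $\mathbb X$ over $k$. Up to isomorphism, nothing below depends on this choice. One has $\operatorname{End}_{\mathcal O_D}(\mathbb X)\otimes_{\mathcal O} K=\operatorname{End}_K(V)$ with $\dim V=d$, and we identify $G$ with $\mathrm{GL}(V)$.

Let $\mathfrak M$ be the formal scheme over $\breve{\mathcal O}$ classifying pairs $(\Phi,\beta)$. Here $\Phi$ is a special formal $\mathcal O_D$-module, and $\beta$ is an $\mathcal O_D$-linear quasi-isogeny from $\mathbb X$ to $\Phi$ modulo $\varpi$. The space $\mathcal M_1$ is the $\mu$-torsor over the generic fibre $\mathfrak M_\eta$ that classifies nonzero points $P\in\Phi[\Pi]$.

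The commuting actions of $G$, $D^\times$ and $W_K$ on $\mathcal M_{1,C}$ are
$$\begin{aligned}
g(\Phi,\beta,P)&=(\Phi,\ \beta g^{-1},\ P),\\
\delta(\Phi,\beta,P)&=(\Phi^\delta,\ \beta\delta^{-1},\ P),\\
w(\Phi,\beta,P)&=(w_*\Phi,\ w_*\beta\circ\mathrm{Fr}^{-v(w)},\ w(P)).
\end{aligned}$$
Here $\Phi^\delta$ is $\Phi$ with $b\in\mathcal O_D$ acting as $\delta^{-1}b\delta$, and $\mathrm{Fr}$ is the relative $q$-Frobenius of $\mathbb X$. The third formula is the Weil descent datum of [RZ, 3.48]. For $\delta\in\mathcal O_D^\times$, the second formula amounts to $P\mapsto\delta P$.

With these conventions the centres of $G$ and $D^\times$ act in the same way, as the statement of the Theorem requires. Letting $G$ act through $g\mapsto{}^tg^{-1}$ instead would replace $\pi(\theta)$ by its contragredient.

**(A) Drinfeld's theorem** ([Dr]; [RZ, Theorem 3.72]). *There is an isomorphism $\mathfrak M\cong\widehat\Omega_{\breve{\mathcal O}}\times\mathbb Z$, where $\widehat\Omega$ is Deligne's formal model over $\mathcal O$ of the Drinfeld symmetric space. An element $(g,\delta,w)$ acts on the first factor through the natural action of $g$ and the action of $w$ on scalars. It acts on the second factor by adding $v(\det g)+v(\operatorname{Nrd}\delta)+v(w)$.*

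We recall the standard properties of $\widehat\Omega$. It is separated and strictly semistable. The irreducible components of its special fibre are proper and are indexed by the homothety classes $[\Lambda]$ of lattices in $V$. Two distinct components meet only if their classes have representatives with $\varpi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$.

The part of the component $[\Lambda]$ that lies on no other component is the complement of the rational hyperplanes in a projective space over $\mathbb F_q$. Its $k$-points are the $\mathbb F_q$-linear injections $y:\Lambda/\varpi\Lambda\to k$ up to scalars. An element $g\in\mathrm{GL}(\Lambda)$ acts on them by $y\mapsto y\circ g^{-1}$.

### 2.2. Nearby cycles

We regard generic fibres as adic spaces. A formal scheme over $\mathcal O_C$ has a specialization morphism $\lambda$ from the étale site of its generic fibre to that of its special fibre. The formation of $R\lambda_*$ is étale local on the formal scheme.

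**(B) Comparison** ([H1, Theorem 3.5.13]). *Let $U$ be a scheme of finite presentation over $\mathcal O_C$, with fibres $i:U_k\to U$ and $j:U_C\to U$. Let $\mathcal F$ be a sheaf of $\mathbb Z/\ell^n$-modules on $U_C$. For the formal completion of $U$, there is a natural isomorphism $R\lambda_*\mathcal F^{\rm an}\cong i^*Rj_*\mathcal F$.*

For the spaces $S$ considered here, compactly supported $\ell$-adic cohomology is given by
$$H^i_c(S,\mathbb Z_\ell)=\varinjlim_{S'}\varprojlim_nH^i_c(S',\mathbb Z/\ell^n),$$
where $S'$ runs over the quasi-compact open subsets [H2]. It agrees with Berkovich's version [Fa, §4.1].

### 2.3. The Deligne–Lusztig variety

Let $\Gamma\cong\mathrm{GL}_d(\mathbb F_q)$ be the group of $\mathbb F_q$-linear automorphisms of $\mathbb F_{q^d}$. For $\zeta\in\mu$, let $m_\zeta\in\Gamma$ be multiplication by $\zeta$. Let $\bar\Omega$ be the $k$-variety of $\mathbb F_q$-linear injections $\mathbb F_{q^d}\to k$ up to scalars, and put
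$$Y=\Big\{y\in\operatorname{Hom}_{\mathbb F_q}(\mathbb F_{q^d},\mathbb G_{a,k})\ :\ \prod_{e\ne0}y(e)=-1\Big\}.$$
Both varieties are defined over $\mathbb F_q$, and $\Gamma$ acts on them by $y\mapsto y\circ g^{-1}$.

Let $y_0:\mathbb F_{q^d}\to k$ be any field embedding over $\mathbb F_q$. It is a point of $Y(\mathbb F_{q^d})$. Let $\mu$ act on $Y$ by $\zeta\cdot y=y_0(\zeta)^{-1}y$. Then $Y\to\bar\Omega$ is a $\Gamma$-equivariant $\mu$-torsor, and
$$m_\zeta\cdot y_0=\zeta\cdot y_0\qquad(\zeta\in\mu).\tag{1}$$

**(C) Deligne–Lusztig** ([DL, 2.2, 6.8, 7.1, 8.3, 9.9]). *Let $\theta$ be regular. Then $H^i_c(Y)[\theta]=0$ for $i\ne d-1$, and $H^{d-1}_c(Y)[\theta]$ is the irreducible cuspidal representation $\bar\pi_\theta$. Its dimension is $\prod_{j=1}^{d-1}(q^j-1)$.*

The normalization (1) is the usual one, in which the trace of $m_\zeta$ on $\bar\pi_\theta$ is $(-1)^{d-1}\sum_{j=0}^{d-1}\theta(\zeta^{q^j})$ when $\mathbb F_q(\zeta)=\mathbb F_{q^d}$. Changing $y_0$ replaces $\theta$ by some $\theta^{q^j}$, which does not change $\bar\pi_\theta$.

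## 3. Cyclic coverings of semistable formal schemes

Let $\mathfrak X$ be a separated formal scheme over $\breve{\mathcal O}$ that is Zariski locally étale over
$$\operatorname{Spf}\breve{\mathcal O}\langle t_0,\dots,t_m\rangle/(t_0\cdots t_r-\varpi).$$
Assume that the irreducible components $X_s$ of its special fibre $X$ are proper. Write $X_s^\circ$ for the part of $X_s$ that lies on no other component. Let $Z\to\mathfrak X_\eta$ be any $\mu$-torsor.

**Exponents.** Let $\operatorname{Spf}R$ be a small connected chart around a given point, on which each locus $t_i=0$ is irreducible or empty. Over this chart, $Z$ comes from a $\mu$-torsor on $\operatorname{Spec}R[1/\varpi]$. By Kummer theory, such a torsor is a line bundle with a trivialization of its $N$-th power.

Since $R$ is regular, the line bundle extends to $\operatorname{Spec}R$. It therefore becomes trivial after shrinking the chart. Every unit of $R[1/\varpi]$ is a unit of $R$ times a Laurent monomial in $t_0,\dots,t_r$. So $Z$ has a local equation
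$$T^N=u\,t_0^{a_0}\cdots t_r^{a_r},\qquad u\in R^\times,\tag{2}$$
where $\zeta\in\mu$ multiplies the coordinate $T$ of a point by $\zeta$.

The right side of (2) is unique up to $N$-th powers. Hence $a_i$ modulo $N$ depends only on the component $X_s$ cut out by $t_i$. We call it the *exponent* $a(s)\in\mathbb Z/N$.

**Reduction.** Over $X_s^\circ$, equation (2) takes the form $T^N=u\varpi^{a}$ with $a\equiv a(s)$. After base change to $\mathcal O_C$, dividing $T$ by $\varpi^{a/N}$ extends $Z_C$ to the finite étale $\mu$-torsor $T'^N=u$ over the formal scheme.

This model is smooth over $\mathcal O_C$, so its functions are the power-bounded functions on its generic fibre. The local models therefore glue and are functorial. We denote the special fibre by $\bar Z_s\to X_s^\circ$.

A point $x\in\mathfrak X(\breve{\mathcal O})$ reduces into some $X_s^\circ$, because $t_0\cdots t_r=\varpi$ forces exactly one of $t_0(x),\dots,t_r(x)$ to be a nonunit. If the fibre $Z_x$ is the torsor $T^N=b$, then
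$$a(s)\equiv v(b)\pmod N.\tag{3}$$
Moreover, reduction identifies $Z_x(C)$ with the fibre of $\bar Z_s$ over $\bar x$.

**Proposition 1.** *Let $\theta$ be a character of $\mu$ such that $\theta^{a(s)}\ne\theta^{a(s')}$ whenever $X_s$ and $X_{s'}$ are distinct and meet. Then*
$$\bigoplus_sH^i_c(\bar Z_s)[\theta]\ \xrightarrow{\ \sim\ }\ H^i_c(Z_C)[\theta].$$
*This isomorphism is compatible with all automorphisms of $(\mathfrak X_{\mathcal O_C},Z_C)$ that commute with $\mu$, including semilinear ones.*

*Proof.* Let $\nu:(Z_C)_{\text{ét}}\to X_{\text{ét}}$ be the projection followed by specialization, and put $\Psi_n=R\nu_*(\mathbb Z/\ell^n)$.

*Step 1: the smooth locus.* By (B) and the local acyclicity of smooth morphisms, $\Psi_n|_{X_s^\circ}$ is the direct image of $\mathbb Z/\ell^n$ under $\bar Z_s\to X_s^\circ$. Let $\mathcal F_{s,n}$ be the extension of this sheaf by zero to $X$. We obtain a canonical map
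$$\bigoplus_s\mathcal F_{s,n}\longrightarrow\Psi_n .\tag{4}$$
Its cone $Q_n$ is the restriction of $\Psi_n$ to the singular locus of $X$.

*Step 2: the singular locus.* Let $\xi\in X_s\cap X_{s'}$ be a closed point, with $s\neq s'$. We claim that for every $\zeta\in\mu$, the deck transformation $\zeta^{a(s)-a(s')}$ acts trivially on the stalks at $\xi$ of the cohomology sheaves of $\Psi_n$.

Number the coordinates so that $t_0$ and $t_1$ cut out $X_s$ and $X_{s'}$. The claim is étale local, so we may extract an $N$-th root of $u$ in (2). By (B), it then suffices to treat the scheme
$$U=\operatorname{Spec}\mathcal O_C[t_0,\dots,t_m]/(t_0\cdots t_r-\varpi)$$
and the covering $T^N=t_0^{a_0}\cdots t_r^{a_r}$ of $U_C$. The group $\mathbb G_m$ acts on both by
$$c\cdot(t_0,t_1,T)=(c^Nt_0,\ c^{-N}t_1,\ c^{a_0-a_1}T),$$
with the other coordinates fixed.

The action map and the projection $\mathbb G_m\times U\to U$ are smooth. By smooth base change, each nearby cycle sheaf $\mathcal H$ is therefore $\mathbb G_m$-equivariant.

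The point $\xi$ is fixed, since $t_0(\xi)=t_1(\xi)=0$. So on $\mathbb G_m\times\{\xi\}$, the equivariant structure is an automorphism of the constant sheaf $\mathcal H_\xi$. It is the identity at $c=1$, hence everywhere, because $\mathbb G_m$ is connected. Finally, $c=\zeta$ acts trivially on $U$ and acts on the covering as the deck transformation $\zeta^{a_0-a_1}$. This proves the claim.

Now put
$$\varepsilon=\prod_{\zeta\in\mu,\ \theta(\zeta)\ne1}([\zeta]-1)\in\mathbb Z[\mu],$$
so that $\theta(\varepsilon)\ne0$. By the claim and the hypothesis on $\theta$, at each singular closed point one of the factors of $\varepsilon$ kills the stalks. Hence $\varepsilon$ kills every cohomology sheaf of $Q_n$, for every $n$.

*Step 3: cohomology.* Let $B$ run over the finite unions of components of $X$. The space $Z_C$ is partially proper, since the $X_s$ are proper. Each closed set $\nu^{-1}(B)$ lies in a quasi-compact open subset of $Z_C$, and each quasi-compact open subset lies in some $\nu^{-1}(B)$. We may therefore compute with supports in these closed sets:
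$$H^i_c(Z_C,\mathbb Z_\ell)=\varinjlim_B\varprojlim_nH^i_{\nu^{-1}(B)}(Z_C,\mathbb Z/\ell^n)=\varinjlim_B\varprojlim_nH^i_B(X,\Psi_n).$$

Apply the same limits to the source of (4). For a given $B$, only the finitely many $X_s$ that meet $B$ contribute. Once $B$ contains $X_s$, the contribution of $s$ is $H^i(X_s,\mathcal F_{s,n})=H^i_c(\bar Z_s,\mathbb Z/\ell^n)$. So (4) gives a canonical map
$$\bigoplus_sH^i_c(\bar Z_s,\mathbb Z_\ell)\longrightarrow H^i_c(Z_C,\mathbb Z_\ell).\tag{5}$$

The complex $Q_n$ lives in degrees $\geq0$. By Step 2, $\varepsilon^{i+1}$ kills $H_B^{i-1}(X,Q_n)$ and $H_B^{i}(X,Q_n)$. It therefore kills the kernel and the cokernel of the map that (4) induces on $H^i_B$.

This yields a map in the opposite direction: multiply by $\varepsilon^{i+1}$, lift, and multiply by $\varepsilon^{i+1}$ again. It does not depend on the lift, so it is compatible with changing $n$ and $B$. Both composites equal $\varepsilon^{2i+2}$. Since $\theta(\varepsilon)\ne0$, the map (5) becomes an isomorphism after tensoring with $\overline{\mathbb Q}_\ell$ and taking $\theta$-parts. It is equivariant because it is canonical. $\square$

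## 4. Two lemmas on the Deligne–Lusztig variety

For $y\in Y$, the polynomial $P_y(T)=\prod_{e\in\mathbb F_{q^d}}(T-y(e))$ is $\mathbb F_q$-linear. Its coefficient of $T$ is $\prod_{e\ne0}y(-e)=-1$. Thus
$$P_y(T)=T^{q^d}+c_{d-1}T^{q^{d-1}}+\dots+c_1T^q-T.\tag{6}$$

Conversely, a polynomial of the form (6) has derivative $-1$. Its roots form a finite étale $\mathbb F_q$-vector space scheme of dimension $d$ over the affine space with coordinates $c_1,\dots,c_{d-1}$. The variety $Y$ is the scheme of linear isomorphisms from $\mathbb F_{q^d}$ to this scheme of roots. Hence
$$(c_1,\dots,c_{d-1}):Y\longrightarrow\mathbb A^{d-1}_k$$
is a $\Gamma$-torsor.

Let $\varphi$ denote the geometric Frobenius of $k/\mathbb F_{q^d}$. It acts semilinearly on $\bar\Omega$ and $Y$, and it fixes $y_0$.

**Lemma 2.** *Let $\bar Z\to\bar\Omega$ be a $\Gamma$-equivariant $\mu$-torsor. Let $z_0$ be a point above $[y_0]$ such that $m_\zeta z_0=\zeta z_0$ for all $\zeta\in\mu$.*

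1. *There is a $\Gamma\times\mu$-equivariant isomorphism $f:Y\to\bar Z$ over $\bar\Omega$ with $f(y_0)=z_0$.*
2. *Let $\varphi'$ be an automorphism of $\bar Z$ that covers $\varphi$, commutes with $\Gamma$ and fixes $z_0$. Then $\varphi'f=f\varphi$.*

*Proof.* The $\mu$-torsor $Y\times_{\bar\Omega}\bar Z\to Y$ is $\Gamma$-equivariant, so it descends to a $\mu$-torsor on $\mathbb A^{d-1}_k$. The sections of the descended torsor are the $\Gamma$-equivariant maps $Y\to\bar Z$ over $\bar\Omega$.

The space $\mathbb A^{d-1}_k$ is connected, and $H^1(\mathbb A^{d-1}_k,\mu_N)=0$ by Kummer theory. So there is exactly one such map $f$ with $f(y_0)=z_0$.

By (1), we have $f(\zeta y_0)=f(m_\zeta y_0)=m_\zeta z_0=\zeta z_0$. Thus $\zeta^{-1}f\zeta$ has the properties that characterize $f$, and so equals $f$. Hence $f$ is a map of $\mu$-torsors, and therefore an isomorphism. By the same uniqueness, $\varphi'^{-1}f\varphi=f$. $\square$

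**Lemma 3.** *For regular $\theta$, the element $\varphi$ acts on $H^{d-1}_c(Y)[\theta]$ by the scalar $\kappa=(-1)^{d-1}q^{d(d-1)/2}$.*

*Proof.* The element $\varphi$ acts as pullback by the endomorphism $F:y\mapsto y^{q^d}$. By (C) and Schur's lemma, it acts by some scalar $\kappa'$.

For $\zeta\in\mu$, the map $\zeta F$ is the Frobenius of a twisted form of $Y$, so the trace formula applies to it. A fixed point $y$ satisfies $y(e)^{q^d}=y_0(\zeta)y(e)$ for all $e$. Then $P_y(T)=T^{q^d}-y_0(\zeta)T$, and (6) forces $\zeta=1$.

For $\zeta=1$, the fixed points are the $|\Gamma|$ linear bijections $\mathbb F_{q^d}\to\mathbb F_{q^d}$. Projecting onto the $\theta$-part and using (C), we get
$$(-1)^{d-1}\kappa'\prod_{j=1}^{d-1}(q^j-1)=\frac{|\Gamma|}{N}=q^{d(d-1)/2}\prod_{j=1}^{d-1}(q^j-1).$$
Hence $\kappa'=\kappa$. $\square$

## 5. One fibre of the Drinfeld covering

From now on, put
$$\mathfrak X=\mathfrak M/\varpi^{\mathbb Z}=\widehat\Omega_{\breve{\mathcal O}}\times\mathbb Z/d,\qquad Z=\mathcal M_1/\varpi^{\mathbb Z}.$$
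By (A), this pair satisfies the assumptions of §3.

Let $\mathcal L$ be the Lubin–Tate formal $\mathcal O_E$-module over $\mathcal O_E$ with $[\varpi](T)=\varpi T+T^{q^d}$ [LT]. For $\zeta\in\mu$ we have $[\zeta](T)=\zeta T$, because this series commutes with $[\varpi]$. Put
$$\Phi_0=\operatorname{Hom}_{\mathcal O_E}(\mathcal O_D,\mathcal L)\cong\mathcal L^d,$$
where $\mathcal O_D$ is viewed as a left $\mathcal O_E$-module. Let $\delta\in\mathcal O_D$ act by $(\delta\psi)(b)=\psi(b\delta)$.

On the coordinate $\psi(\Pi^j)$, the element $\zeta\in\mu\subset\mathcal O_D$ acts by $\zeta^{q^j}$. So $\Phi_0$ is special, and its $\mathcal O$-height is $d^2$. We choose $\mathbb X=\Phi_0\otimes k$ and put
$$x=(\Phi_0,\mathrm{id})\in\mathfrak X(\breve{\mathcal O}).$$

The action of $\mathcal O_E$ on $\mathcal L$ gives a second action on $\Phi_0$, which commutes with $\mathcal O_D$. It defines an embedding of $K$-algebras $\iota:E\to\operatorname{End}_K(V)$.

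**Lemma 4.**

1. *The fibre $Z_x$ is the Kummer torsor $T^N=-\varpi$.*
2. *For $\zeta\in\mu$, the element $\iota(\zeta)\in G$ fixes $x$ and acts on $Z_x(C)$ as the deck transformation $\zeta$.*
3. *Every $w\in W_E$ fixes $x$ and acts on $Z_x(C)$ as the deck transformation $\omega(w)$.*

*Proof.* We have $\Phi_0[\Pi]=\operatorname{Hom}_{\mathcal O_E}(\mathcal O_D/\mathcal O_D\Pi,\mathcal L)$, and $\psi\mapsto\psi(1)$ identifies this with $\mathcal L[\varpi]$. The nonzero points are the roots of $T^N=-\varpi$. Both $\zeta\in\mathcal O_D$ and $\iota(\zeta)$ act on them by $T\mapsto\zeta T$. This proves the first assertion.

The automorphism $\iota(\zeta)$ of $\Phi_0$ is an isomorphism from $(\Phi_0,\iota(\zeta)^{-1},P)$ to $(\Phi_0,\mathrm{id},\zeta P)$. This proves the second assertion.

Finally, $\Phi_0$ is defined over $\mathcal O_E$. On its reduction $\mathrm{Fr}^d=\varpi$, because $[\varpi](T)\equiv T^{q^d}$ modulo $\varpi$. So for $w\in W_E$,
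$$w(\Phi_0,\mathrm{id},P)=(\Phi_0,\ \varpi^{-v(w)/d},\ w(P)).$$
Modulo $\varpi^{\mathbb Z}$, this is $(\Phi_0,\mathrm{id},\omega(w)P)$. $\square$

## 6. Proof of the Theorem

The components of $X$ are indexed by pairs consisting of a lattice class and an element of $\mathbb Z/d$. Let $s_0$ be the component containing $\bar x$. After translating the second index, we may write $s_0=([\Lambda],0)$.

**Step 1: the exponents.** By Lemma 4 and (3), we have $a(s_0)=1$. The group $G$ acts over $\breve K$ and commutes with $\mu$, so $a(gs)=a(s)$.

The element $\Pi$ also acts over $\breve K$, but it satisfies $\Pi\zeta=\zeta^q\Pi$. If $T$ is a coordinate as in (2) over some chart, then $(T\circ\Pi^{-1})^q$ is such a coordinate over the image of that chart under $\Pi$. Hence $a(\Pi s)=q\,a(s)$. By (A), it follows that
$$a([g\Lambda],h)=q^{\,h-v(\det g)}\in\mathbb Z/N .$$

Suppose two distinct components meet. They have the same $h$, and they are represented by nested lattices of index $q^e$ with $0<e<d$. Their exponents are therefore $q^j$ and $q^{j'}$ with $j\not\equiv j'\pmod d$. So every regular $\theta$ satisfies the hypothesis of Proposition 1.

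**Step 2: induction from one component.** Both $\varpi$ and $1+\Pi\mathcal O_D$ act trivially on $Z$. Frobenius reciprocity and Proposition 1 give $G\times W_K$-equivariant isomorphisms
$$\operatorname{Hom}_{D^\times}\big(\rho(\theta),H^i_c(Z_C)\big)=H^i_c(Z_C)[\theta]\cong\bigoplus_sH^i_c(\bar Z_s)[\theta].$$

By (A), the group $G\times W_K$ permutes the components transitively. The stabilizer of $[\Lambda]$ in $G$ is $\mathrm{GL}(\Lambda)\varpi^{\mathbb Z}$, and $v\circ\det$ is divisible by $d$ on this subgroup. So the stabilizer of $s_0$ is $\mathrm{GL}(\Lambda)\varpi^{\mathbb Z}\times W_E$. Writing $\bar Z=\bar Z_{s_0}$, we obtain
$$\operatorname{Hom}_{D^\times}\big(\rho(\theta),H^i_c(Z_C)\big)\cong\operatorname{c-Ind}_{\mathrm{GL}(\Lambda)\varpi^{\mathbb Z}\times W_E}^{G\times W_K}H^i_c(\bar Z)[\theta].\tag{7}$$

**Step 3: identification of $\bar Z$.** The finite group $\iota(\mu)$ fixes $x$, hence the class $[\Lambda]$, hence $\Lambda$ itself. Since $\mathcal O_E=\mathcal O[\mu]$, the lattice $\Lambda$ is an $\mathcal O_E$-module, necessarily free of rank one. Choose a generator. Then $\Lambda/\varpi\Lambda=\mathbb F_{q^d}$ and $X_{s_0}^\circ=\bar\Omega$, and $\iota(\zeta)$ reduces to $m_\zeta$.

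Write $\bar x=[y_0]$ with $y_0(1)=1$. Since every $m_\zeta$ fixes $\bar x$, we have $y_0(\zeta e)=y_0(\zeta)y_0(e)$ for all $\zeta$ and $e$. So $y_0$ is a field embedding, and we use it as the base point in §2.3.

An automorphism of the $\mu$-torsor $\bar Z$ that is trivial on the connected base $\bar\Omega$ is a deck transformation. Thus $1+\varpi\operatorname{End}(\Lambda)$ acts on $\bar Z$ through a homomorphism to $\mu$. This homomorphism is trivial, because every element of a pro-$p$ group is an $N$-th power. So $\mathrm{GL}(\Lambda)$ acts on $\bar Z$ through $\Gamma$.

Choose $z_0\in\bar Z$ above $\bar x$. Lemma 4 gives $m_\zeta z_0=\zeta z_0$. Lemma 2 then gives a $\Gamma\times\mu$-equivariant isomorphism $f:Y\to\bar Z$. By (C), the representation $H^i_c(\bar Z)[\theta]$ of $\Gamma$ is $\bar\pi_\theta$ for $i=d-1$, and it is zero otherwise.

**Step 4: the Weil group.** An element $w$ of the inertia group acts trivially on $\bar\Omega$, so it acts on $\bar Z$ by a deck transformation. By Lemma 4, this deck transformation is $\omega(w)$. Hence $w$ acts on $H^{d-1}_c(\bar Z)[\theta]$ by $\theta(\omega(w))$.

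The character $\omega$ maps inertia onto $\mu$, so we can choose $\varphi'\in W_E$ with $v(\varphi')=d$ and $\omega(\varphi')=1$. Its action on $\bar Z$ commutes with $\Gamma$, covers $\varphi$ by (A), and fixes $z_0$ by Lemma 4. By Lemmas 2 and 3, it acts on $H^{d-1}_c(\bar Z)[\theta]$ by $\kappa$.

Inertia and $\varphi'$ generate $W_E$. Therefore
$$H^{d-1}_c(\bar Z)[\theta]\cong\bar\pi_\theta\otimes\chi_\theta$$
as representations of $\mathrm{GL}(\Lambda)\varpi^{\mathbb Z}\times W_E$, with $\varpi$ acting trivially. Substituting in (7) gives $\pi(\theta)\otimes\sigma(\theta)$ in degree $d-1$ and zero in every other degree. This proves the Theorem. $\blacksquare$
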